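\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Eqs}{\mathcal{D}}
\newcommand{\pr}{\mathbin{\pi}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the homomorphism theorem\\ for stream products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Boreale and Gorla's theorem on $(F,G)$-products of
streams: the final coalgebra morphism from polynomials to streams is a
$\K$-algebra homomorphism. The proof considers the ideal of streams that
measures the failure of this property. One induction on monomials shows that
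the ideal is closed under derivatives, and this forces it to be zero. No
product rule for arbitrary polynomials is needed, and the well-behavedness
hypothesis of the original theorem disappears. The same reasoning on ideals
gives, in a few lines each, the converse of the theorem and the correctness of
the decision algorithm for stream equality.
\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the relation between two ways of reading a polynomial as a
\emph{stream}, that is, as an infinite sequence over a field $\K$. Suppose
that each variable comes with a differential equation and an initial value.
The \emph{operational} reading differentiates the polynomial repeatedly and
records the successive initial values. The \emph{algebraic} reading replaces
each variable by its stream and evaluates the polynomial with a chosen stream
product, such as convolution or shuffle. The main theorem of Boreale and Gorla
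\cite[Theorem~1]{BG21} says that the two readings agree for every
\emph{well-behaved $(F,G)$-product}. Equivalently, the operational reading
$\mu$ is a $\K$-algebra homomorphism.

Their proof has two stages. The product rule is imposed only on monomials,
split in one particular way, so they first extend it to all pairs of
polynomials. This is a case analysis based on four well-behavedness
identities, which have to be verified for each product. They then construct
three bisimulations, two of them up to linearity, to treat linear
combinations, the unit and products.

Our proof (Section~\ref{sec:sem}) omits the first stage and replaces the second
by one argument. Let $I$ be the ideal of \emph{streams} generated by the
differences between the two readings. Modulo $I$, the map $\mu$ is a
homomorphism by construction. This is enough to show, directly from the
definitions, that $I$ is closed under derivatives. All elements of $I$ begin
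with $0$, so $I=\{0\}$.

In summary, we obtain: (1) a proof of the homomorphism theorem from a single
elementary lemma, without well-behavedness; (2) from the same lemma, the
converse of the theorem and the correctness of the equivalence algorithm of
\cite{BG21}, the latter without its extra condition on $F$
(Section~\ref{sec:alg}). All proofs are given in full. The appendix is not
needed for these results. It concerns a convention of \cite{BG21} about the
stream denoted by $x$ (see Remark~\ref{rem:x}).

\bigskip
\noindent\textbf{Related work}\quad
The setting is Rutten's stream calculus \cite{Rut03}. The definitions, the
homomorphism theorem, its converse and the algorithm are those of \cite{BG21}.
Our comparisons and statement numbers refer to the arXiv version of that paper;
we have not consulted the text of its later development \cite{BCG24a}.

The closest recent work is Clemente's \cite{Cle26}, which already removes both
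side conditions for product rules that do not mention the independent variable
$x$. He characterises the rules that give bilinear, associative and commutative
products, uses the characterisation to show that transitions on terms respect
the axioms of commutative algebras, and deduces the homomorphism property for
the quotient. His results allow several letters and algebras without unit,
which we do not treat, but his format excludes convolution. Our proof covers
rules containing $x$, and needs no characterisation, term automata or
invariance lemma.

For free term algebras, the homomorphism property is part of the theory of
stream GSOS definitions \cite{HKR17}. Bonsangue et al.\ \cite{BHKR15} show how
to pass to a quotient by equations, provided the distributive law preserves
them. We do not use this theory, nor any existence theorem for stream
differential equations.

Our ingredients have precedents. Since ideals are the congruences of a ring,
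Lemma~\ref{lem:ideal} is a form of bisimulation up to congruence
\cite{RBBPRS17}. Ideals of \emph{polynomials} closed under derivatives underlie
the algorithms of \cite{Bor19,BG21}. Inductions on monomials like ours are used
in \cite[Proposition~1]{BG21} and in \cite{BCG24b}, for maps already known to
be homomorphisms. The simplification comes from applying such an induction to
$\mu$ itself, modulo the ideal of its errors.

\section{Background}\label{sec:background}

\subsection{Polynomials and initial value problems}
Let $\K$ be any field and let $\Pol:=\K[x_0,x_1,\dots,x_n]$. We also write $x$
for $x_0$. Throughout, we fix an \emph{initial value problem} $(\Eqs,\rho)$. It
assigns to each variable $x_i$ a polynomial $\Eqs(x_i)\in\Pol$ and a scalar
$\rho(x_i)\in\K$, with $\Eqs(x)=1$ and $\rho(x)=0$.

Algebras are associative, commutative and unital, so that polynomials can be
evaluated in them. We use two basic facts. Every assignment of the variables in
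an algebra extends to exactly one homomorphism from $\Pol$. Homomorphisms
commute with the evaluation of polynomials; in particular, evaluation respects
congruence modulo an ideal. The ideal generated by a set $S$ is written
$\ideal S$.

\subsection{Streams and coalgebras}
Streams form the vector space $\Sigma:=\K^\omega$, with componentwise
operations. A stream $\sigma$ has \emph{output} $\sigma(0)$ and
\emph{derivative} $\sigma':=(\sigma(1),\sigma(2),\dots)$. Both depend linearly
on $\sigma$.

A \emph{coalgebra} consists of a set $Q$, a transition map $\delta:Q\to Q$ and
an output map $o:Q\to\K$. A \emph{morphism} from it to $\Sigma$ is a map $\mu$
with $\mu(q)(0)=o(q)$ and $\mu(q)'=\mu(\delta(q))$ for all $q\in Q$. There is
exactly one, called the \emph{final} morphism, namely
\begin{equation}\label{eq:mu}
\mu(q)=\bigl(o(q),\ o(\delta(q)),\ o(\delta^2(q)),\ \dots\bigr).
\end{equation}
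If $Q$ is a vector space and $\delta$ and $o$ are linear, then $\mu$ is linear
by \eqref{eq:mu}.

\section{The semantics of polynomials is a homomorphism}\label{sec:sem}

We first recall the products and the transition function of \cite{BG21}. Fix
$F\in\K[x,y_1,y_2,y_3,y_4]$ and $G\in\K[y_1]$. Put $g:=G(1)$ and
$\chi:=(0,1,g,g^2,\dots)$. The stream $\chi$ is the one that the variable $x$
will denote.

\begin{definition}[$(F,G)$-product]\label{def:prod}
Let $\pi$ be a product that makes the vector space $\Sigma$ a $\K$-algebra,
with unit $1_\pi$. It is an \emph{$(F,G)$-product} if, for all
$\sigma,\tau\in\Sigma$,
\begin{enumerate}
\item $(\sigma\pr\tau)(0)=\sigma(0)\,\tau(0)$;
\item $(\sigma\pr\tau)'=F(\chi,\sigma,\sigma',\tau,\tau')$;
\item $1_\pi(0)=1$ and $1_\pi'=G(1_\pi)$.
\end{enumerate}
Here $F$ and $G$ are evaluated in this algebra.
\end{definition}

\begin{example}\label{ex:products}
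The four products considered in \cite{BG21} have the following rules.
\[
\begin{array}{lll}
\text{convolution}  & F=y_2y_3+y_1y_4-xy_2y_4 \quad & G=0\\
\text{shuffle}      & F=y_2y_3+y_1y_4               & G=0\\
\text{infiltration} & F=y_2y_3+y_1y_4+y_2y_4        & G=0\\
\text{Hadamard}     & F=y_2y_4                      & G=y_1
\end{array}
\]
\end{example}

\begin{definition}[transition function]\label{def:delta}
The linear map $\delta:\Pol\to\Pol$ is defined on monomials, by induction on
the degree, as follows:
\[
\delta(1)=G(1),\qquad \delta(x_i)=\Eqs(x_i),\qquad
\delta(x_im)=F\bigl(x,x_i,\delta(x_i),m,\delta(m)\bigr).
\]
In the last clause $m\neq1$, and $x_i$ is the variable of least index in
$x_im$.
\end{definition}

Let $o_\rho:\Pol\to\K$ be evaluation at $\rho$, and let $\mu:\Pol\to\Sigma$ be
the final morphism of $(\Pol,\delta,o_\rho)$. It is linear. From $\delta(x)=1$,
$\delta(1)=g$ and \eqref{eq:mu} we get $\mu(x)=\chi$.

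\begin{remark}\label{rem:x}
In \cite{BG21} the first argument of $F$ is written $(0,1,0,0,\dots)$, and this
stream is identified with $\mu(x)$, both in footnote~1 and in the proof of the
theorem. We have put $\mu(x)$ itself in the definition. Nothing changes if
$g=0$ or if $x$ does not occur in $F$, which covers Example~\ref{ex:products}.
In the remaining case the identification matters. Appendix~\ref{sec:app} shows
that the statement with $(0,1,0,0,\dots)$ can then be false, and that our proof
establishes it whenever it is true.
\end{remark}

From now on $\pi$ is an $(F,G)$-product, and ideals of $\Sigma$ are taken with
respect to $\pi$. We need one lemma.

\begin{lemma}\label{lem:ideal}
Let $S\subseteq\Sigma$. If $\sigma(0)=0$ and $\sigma'\in\ideal S$ for every
$\sigma\in S$, then $S\subseteq\{0\}$.
\end{lemma}

\begin{proof}
Let $\sigma\in S$ and $\tau\in\Sigma$. Then
$(\tau\pr\sigma)(0)=\tau(0)\sigma(0)=0$. Since $\sigma,\sigma'\in\ideal S$,
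\[
(\tau\pr\sigma)'=F(\chi,\tau,\tau',\sigma,\sigma')
\equiv F(\chi,\tau,\tau',0,0)=(\tau\pr0)'=0 \pmod{\ideal S}.
\]
Every element of $\ideal S$ is a finite sum of such products, so it has output
$0$ and its derivative is again in $\ideal S$. By iteration, all its entries
are $0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $(F,G)$-product $\pi$, the final morphism $\mu$ is a $\K$-algebra
homomorphism from $(\Pol,+,\cdot\,,0,1)$ to $(\Sigma,+,\pi,0,1_\pi)$.
\end{theorem}

\begin{proof}
Let $\nu:\Pol\to\Sigma$ be the algebra homomorphism with $\nu(x_i)=\mu(x_i)$
for $0\le i\le n$. We obtain $\mu=\nu$ by applying Lemma~\ref{lem:ideal} to
\[
S:=\{\nu(p)-\mu(p)\ :\ p\in\Pol\}.
\]
Write $\equiv$ for congruence modulo $\ideal S$. Then $\mu(p)\equiv\nu(p)$ for
all $p$, so $\mu$ is a homomorphism modulo $\ideal S$.

\emph{Outputs.} By Definition~\ref{def:prod}(1,3), the map $p\mapsto\nu(p)(0)$
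is a homomorphism. It agrees with $o_\rho$ on the variables, so
$\nu(p)(0)=o_\rho(p)=\mu(p)(0)$ for all $p$.

\emph{Derivatives.} We must show $\nu(p)'\equiv\mu(p)'$. By linearity we may
take $p$ to be a monomial, and we use induction on its degree. For $p=x_i$ the
two sides are equal. For $p=1$,
\[
\nu(1)'=G(1_\pi)=\nu(G(1))\equiv\mu(G(1))=\mu(\delta(1))=\mu(1)'.
\]
For $p=x_im$, split as in Definition~\ref{def:delta},
\begin{align*}
\nu(x_im)'
&=F\bigl(\chi,\nu(x_i),\nu(x_i)',\nu(m),\nu(m)'\bigr)
  &&\text{Definition~\ref{def:prod}(2)}\\
&\equiv F\bigl(\chi,\mu(x_i),\mu(x_i)',\mu(m),\mu(m)'\bigr)
  &&\text{$\nu\equiv\mu$ and induction}\\
&=F\bigl(\mu(x),\mu(x_i),\mu(\delta(x_i)),\mu(m),\mu(\delta(m))\bigr)
  &&\text{$\chi=\mu(x)$ and \eqref{eq:mu}}\\
&\equiv\mu\bigl(F(x,x_i,\delta(x_i),m,\delta(m))\bigr)
  &&\text{homomorphism mod $\ideal S$}\\
&=\mu(\delta(x_im))=\mu(x_im)'
  &&\text{Definition~\ref{def:delta} and \eqref{eq:mu}.}\qedhere
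\end{align*}
\end{proof}

For comparison, put $F[p;q]:=F(x,p,\delta(p),q,\delta(q))$. In \cite{BG21} the
product is required to be \emph{well-behaved}: $F[p;q]$ must be symmetric and
linear in $p$, with $F[1;q]=\delta(q)$ and $F[x_im_1;m_2]=F[m_1;x_im_2]$ for
monomials $m_1,m_2$. These conditions serve to prove the key identity
$\delta(pq)=F[p;q]$ for all $p,q$. The proof above does not use that identity,
and it applies even when the identity is false.

\begin{example}\label{ex:nonwb}
The Hadamard product, which is componentwise multiplication, is also an
$(F,G)$-product for $F=y_2y_4+x^2-x$ and $G=y_1$, because
$\chi=(0,1,1,\dots)$ is idempotent. Here $F[1;q]=\delta(q)+x^2-x$, so both
well-behavedness and the key identity fail. Theorem~\ref{thm:main} still
applies.
\end{example}

The lemma also gives the converse of the theorem
\cite[Proposition~1]{BG21}.

\begin{proposition}\label{prop:converse}
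Let $\nu:\Pol\to\Sigma$ be an algebra homomorphism with $\nu(x_i)(0)=\rho(x_i)$
and $\nu(x_i)'=\nu(\Eqs(x_i))$ for $0\le i\le n$. Then $\nu=\mu$.
\end{proposition}

\begin{proof}
Let $S:=\{\nu(x_i)-\mu(x_i):0\le i\le n\}$. Modulo $\ideal S$, the
homomorphisms $\nu$ and $\mu$ agree on the variables, hence everywhere. So
$\nu(x_i)-\mu(x_i)$ has output $0$ and derivative
$\nu(\Eqs(x_i))-\mu(\Eqs(x_i))\in\ideal S$. By Lemma~\ref{lem:ideal},
$\nu(x_i)=\mu(x_i)$ for all $i$, and therefore $\nu=\mu$.
\end{proof}

\section{Deciding equality of streams}\label{sec:alg}

Since $\mu$ is linear, testing $\mu(p)=\mu(q)$ reduces to testing whether a
polynomial denotes $0$. Write $p^{(k)}:=\delta^k(p)$. Algorithm~1 of
\cite{BG21} performs the following two steps for $k=0,1,2,\dots$
\begin{enumerate}
\item If $o_\rho(p^{(k)})\neq0$, answer NO.
\item If $p^{(k)}\in\ideal{p^{(0)},\dots,p^{(k-1)}}$ in $\Pol$, answer YES.
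\end{enumerate}
When the arithmetic of $\K$ is effective, so is the second test, by Gr\"obner
bases \cite[Ch.~2]{CLO}. Correctness is proved in \cite[Theorem~2]{BG21} for
well-behaved products with $F\in\ideal{y_3,y_4}$. Neither condition is needed
here; both fail in Example~\ref{ex:nonwb}.

\begin{theorem}\label{thm:alg}
For every $(F,G)$-product and every $p\in\Pol$, the algorithm halts, and its
answer is YES exactly when $\mu(p)=0$.
\end{theorem}

\begin{proof}
An infinite run would produce a strictly increasing infinite chain of ideals of
$\Pol$, which Hilbert's basis theorem excludes \cite[Ch.~2]{CLO}. If the answer
is NO, then $\mu(p)\ne0$ by \eqref{eq:mu}.

Suppose the answer is YES at stage $k$, and let
$S:=\{\mu(p^{(j)}):0\le j\le k\}$. Every element of $S$ has output $0$, by
step~1. By step~2 and Theorem~\ref{thm:main}, we can write
$\mu(p^{(k)})$ as an element of the ideal generated by
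$S_0:=\{\mu(p^{(j)}):0\le j<k\}$, so $S\subseteq\ideal{S_0}$. The derivative of
each element of $S_0$ lies in $S$. Lemma~\ref{lem:ideal} thus gives
$\ideal{S_0}=\{0\}$, and $\mu(p)\in S$ is $0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have derived the homomorphism theorem, its converse and the correctness of
the equivalence algorithm from one lemma on ideals of streams. The ring axioms
are assumed to hold in $\Sigma$, and working there removes the need to check
that the transitions on polynomials respect them. As in \cite{BG21}, we have
not addressed which rules $F$ give rise to an algebra in the first place. For
rules without $x$ this is answered in \cite{Cle26}, and it would be useful to
have a similar description for rules containing $x$.

\appendix
\section{Additional material on the stream denoted by $x$}\label{sec:app}

Suppose that Definition~\ref{def:prod} is read with an arbitrary stream $\xi$
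in place of $\chi$, for instance $\xi=(0,1,0,0,\dots)$. The maps $\delta$ and
$\mu$ are unchanged. The proof of Theorem~\ref{thm:main} then gives an exact
criterion, so no true instance of the theorem is lost by our convention.

\begin{proposition}\label{prop:exact}
Under this reading, $\mu$ is a homomorphism if and only if
\begin{equation}\label{eq:exact}
F\bigl(\xi,\mu(x_i),\mu(x_i)',\mu(m),\mu(m)'\bigr)
=F\bigl(\mu(x),\mu(x_i),\mu(x_i)',\mu(m),\mu(m)'\bigr)
\end{equation}
for all $x_i$ and $m$ as in the last clause of Definition~\ref{def:delta}.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:ideal} does not depend on the value of $\chi$. The
proof of Theorem~\ref{thm:main} uses that value only in the third line of its
last display, where \eqref{eq:exact} is what is required. Conversely, let $\mu$
be a homomorphism. Then the left side of \eqref{eq:exact} is
$(\mu(x_i)\pr\mu(m))'$ and the right side is $\mu(\delta(x_im))$. Both equal
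$\mu(x_im)'$.
\end{proof}

For $\xi=(0,1,0,0,\dots)$, condition \eqref{eq:exact} can fail even for a
well-behaved product.

\begin{example}
Let $\K=\mathbb{Q}$ and
\[
c(x):=1+\tfrac12x(x+1),\qquad
F:=y_2y_4+(c(x)-1)(y_2-y_1)(y_4-y_3),\qquad G:=y_1.
\]
We use the following observation twice. Let $\varphi$ be an endomorphism of an
algebra, let $\gamma$ be a non-zero-divisor, and let $d$ be a map satisfying
$\varphi(f)=f+\gamma\,(df-f)$ for all $f$. Expanding
$\varphi(fh)=\varphi(f)\varphi(h)$ and cancelling $\gamma$ gives
\begin{equation}\label{eq:twist}
d(fh)=df\cdot dh+(\gamma-1)(df-f)(dh-h).
\end{equation}

\emph{The product.} Let $A$ be $\mathbb{Q}^\omega$ with componentwise
multiplication. Take for $\varphi$ the shift, and let
$\gamma:=(1,2,1,1,\dots)$. Then
\[
df=\bigl(f(1),\ \tfrac12(f(1)+f(2)),\ f(3),\ f(4),\ \dots\bigr).
\]
Define $T:A\to\Sigma$ by $T(f)(k):=(d^kf)(0)$. This is a linear combination of
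$f(0),\dots,f(k)$ in which $f(k)$ has a nonzero coefficient, so $T$ is a linear
bijection. Moreover $T(f)(0)=f(0)$ and $T(f)'=T(df)$. Let $\pi$ be the product
of $A$ transported along $T$. For $e:=(0,1,-1,0,0,\dots)$ we have
$de=(1,0,0,\dots)$ and $d^2e=0$, so $T(e)=\xi$. Also $c(e)=\gamma$, and $d$
fixes the unit of $A$. By \eqref{eq:twist}, $\pi$ satisfies
Definition~\ref{def:prod} with $\xi$ in place of $\chi$.

\emph{It is well-behaved.} Now take for $\varphi$ the endomorphism of $\Pol$
given by $x_i\mapsto x_i+c(x)(\Eqs(x_i)-x_i)$. It is the identity modulo
$c(x)$, so $dp:=p+(\varphi(p)-p)/c(x)$ defines a linear map on $\Pol$. We have
$d1=1$, $dx_i=\Eqs(x_i)$, and \eqref{eq:twist} with $\gamma=c(x)$. Hence
$d=\delta$ and $F[p;q]=\delta(pq)$ for all $p,q$. The four well-behavedness
conditions follow at once.

\emph{The criterion fails.} Let $\Eqs(x_1)=x_1+1$, so that
$\mu(x_1)'-\mu(x_1)=\mu(1)=(1,1,\dots)=1_\pi$. For $x_i=m=x_1$, condition
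\eqref{eq:exact} becomes $c(\xi)=c(\mu(x))$. The sequence $u:=(0,1,1,\dots)$
satisfies $du=(1,1,\dots)$ in $A$, so $T(u)=\mu(x)$. But
$c(u)=(1,2,2,\dots)\neq c(e)$, and $T$ is an algebra isomorphism. So
\eqref{eq:exact} fails and $\mu$ is not a homomorphism. Concretely, for
$\rho(x_1)=0$ one finds $\mu(x_1^2)=(0,1,5,11,\dots)$, whereas
$\mu(x_1)\pr\mu(x_1)=(0,1,5,\tfrac{21}{2},\dots)$.
\end{example}

\end{document}
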